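# Anharmonic Chains Without KPZ Sound Peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear fluctuating hydrodynamics derives the long time correlations of an anharmonic chain from its thermodynamics. We prove that its predictions fail within the class of potentials for which they were formulated. The chain is Hamiltonian and translation invariant, and all parameters are kept fixed. We construct smooth confining potentials, equal to any given FPU potential on any given interval, for which the weight of the momentum correlator within distance $t^\gamma$ of $ct$ tends to zero in time average, for every $\gamma<1$. This holds at almost every temperature and pressure, and no other centering restores a narrow peak. For an explicit class of potentials we also disprove the predicted decay of the total sound current correlation, at every temperature and pressure. Both results persist under conservative noise, for which we show that there are only three conservation laws.

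## 1 Introduction

Ever since the experiment of Fermi, Pasta, Ulam, and Tsingou, anharmonic chains have been the testing ground for ideas on relaxation in Hamiltonian systems. The accepted theory of their equilibrium time correlations is nonlinear fluctuating hydrodynamics, developed by Spohn [1] after work of van Beijeren [2]. It is formulated for potentials which are bounded from below and grow at least linearly. Generically it predicts two sound peaks at $\pm ct$, of width $t^{2/3}$ and with the KPZ shape, where $c$ is the thermodynamic sound speed. For a Hamiltonian chain at fixed anharmonicity we know of no earlier proof or disproof of this scaling form.

The goal of this paper is to show that the prediction is false in that generality. Our potentials have remote wells behind high barriers. Each well is an exact copy of the central part of the potential, so the motion does not depend on which well a bond occupies. The thermodynamics does depend on it. One can therefore vary $c$ while the momenta follow the same trajectories for a very long time, and the peak cannot be at $ct$ for most of these values of $c$. This argument requires no knowledge of the actual dynamics.

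The theory in [1] presupposes that there are no further conservation laws and that mixing in time is good. To examine this proviso we allow for random momentum exchanges. Then there are provably only three conservation laws and the linearized Euler equations hold, but our theorems are unchanged. Qualitative ergodicity thus does not suffice for KPZ scaling.

The limits of the result should be stated as well. The potentials are non-convex at arbitrarily large elongations. The conjecture remains open for convex and for polynomial potentials. We disprove the predicted height of the heat peak, but not the Lévy law as a weak limit, and we make no claim about the heat conductivity.

Sec. 2 recalls the model and the predictions, and Sec. 3 treats current correlations. The main theorem is stated in Sec. 4 and proved in Secs. 5 and 6. Conservation laws are the subject of Sec. 7. Earlier work is discussed in Sec. 8, and technical proofs are collected in three Appendices.

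## 2 Dynamics, equilibrium states, predictions

We call a potential *admissible* if
$$
V\in C^2(\mathbb R),\qquad V\ge0,\qquad |V''|\le K<\infty,\qquad \lim_{|y|\to\infty}V(y)/|y|=\infty .\tag{2.1}
$$
Elongations and momenta evolve by
$$
\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=V'(r_j)-V'(r_{j-1}).\tag{2.2}
$$
In addition, neighboring momenta are swapped at rate $\nu\ge0$. The Hamiltonian chain of [1] is the case $\nu=0$.

On the ring $\{-N,\dots,N\}$, with $M=2N+1$ sites, the generator is $L=\mathcal A+\nu\mathcal S$. Here $\mathcal A$ is the Liouville operator of (2.2), $\mathcal Sg=\sum_j(g\circ\pi_j-g)$, and $\pi_j$ swaps $p_j$ and $p_{j+1}$. Set
$$
h_j=\tfrac12p_j^2+V(r_j)+Pr_j .
$$
At inverse temperature $\beta>0$ and pressure $P\in\mathbb R$ the sites are independent with density proportional to $e^{-\beta h_j}$. Averages are written $\langle\cdot\rangle$, covariances $\langle\cdot;\cdot\rangle$, and the law of $r_0$ is $\mu$. On $L^2$, with scalar product $(\cdot,\cdot)$, the semigroup $e^{tL}$ is contractive and $L^*=-\mathcal A+\nu\mathcal S$. Integration by parts gives
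$$
\langle (V'+P)u\rangle=\beta^{-1}\langle u'\rangle\tag{2.3}
$$
for functions $u(r_0)$. For a local function $g$ with translates $g_j$ we put $\bar g=M^{-1/2}\sum_j(g_j-\langle g\rangle)$.

Correlations of the infinite chain are limits of ring correlations, see Appendix A. We make estimates on the ring, uniformly in $N$, and then pass to the limit.

The normal modes of [1] can be written as follows. Let
$$
a=\frac{\langle r;h\rangle}{\langle h;h\rangle},\qquad b_j=r_j-ah_j-\langle r-ah\rangle,\qquad \Phi=\langle b^2\rangle .
$$
Then
$$
\frac1{\beta c^2}=\Phi=\min_{a',m'}\big\langle(r-a'h-m')^2\big\rangle ,\tag{2.4}
$$
and the orthonormal modes, with velocities $c_\pm=\pm c$ and $c_0=0$, are
$$
\phi_\pm=\sqrt{\beta/2}\,(\pm p-cb),\qquad \phi_0=\langle h;h\rangle^{-1/2}(h-\langle h\rangle).
$$
We will need the conditional mean of $b_0$ given $r_0=y$,
$$
\mathsf b(y)=y-\langle r\rangle-a\big(V(y)+Py-\langle V+Pr\rangle\big).\tag{2.5}
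$$
By (2.1), $|\mathsf b(y)|\to\infty$ as $|y|\to\infty$, whether or not $a=0$.

With their linear parts removed, the currents of momentum and of $h$ are
$$
\mathcal J^{p}_j=-V'(r_j)-P+c^2b_j,\qquad \mathcal J^{h}_j=-p_j\big(V'(r_{j-1})+P\big).
$$
By (2.3) and (2.4) both are orthogonal to the conserved fields. The corresponding mode currents are $\mathcal J_\pm=\sqrt{\beta/2}\,(\pm\mathcal J^p+ca\mathcal J^h)$ and $\mathcal J_0=\langle h;h\rangle^{-1/2}\mathcal J^h$. We study
$$
S_{\alpha\alpha'}(j,t)=\langle\phi_\alpha(j,t)\phi_{\alpha'}(0,0)\rangle,\qquad S_{pp}(j,t)=\langle p_j(t)p_0(0)\rangle,
$$
$$
\Gamma(t)=\sum_j\langle\mathcal J_+(j,t)\mathcal J_+(0,0)\rangle .
$$

Fourier transforms are $\hat S(k,t)=\sum_je^{-ikj}S(j,t)$. Put $X_\alpha=M^{-1/2}\sum_je^{-ikj}\phi_\alpha(j)$, and define $Y_\alpha$ likewise from $\mathcal J_\alpha$. Then $\hat S_{\alpha\alpha'}=(e^{tL}X_\alpha,X_{\alpha'})$, and in $L^2$
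$$
\mathcal AX_\alpha=-ik(c_\alpha X_\alpha+Y_\alpha)+O(k^2),\qquad \mathcal SX_\alpha=O(k^2).\tag{2.6}
$$
Hence $\partial_t\hat S_{++}(k,0)=-ick+O(k^2)$ and $\partial_t^2\hat S_{++}=(e^{tL}LX_+,L^*X_+)=O(k^2)$. It follows that
$$
|\hat S_{++}(k,t)-e^{-ickt}|\le Ck^2(t+t^2).\tag{2.7}
$$

The predictions in Secs. 4 and 5 of [1] take the form
$$
\beta S_{pp}(j,t)\simeq\tfrac12\sum_\pm(\lambda_{\rm s}t)^{-\gamma}f\big((\lambda_{\rm s}t)^{-\gamma}(j\mp ct)\big)\tag{2.8}
$$
with a probability density $f$. There are two cases.

(i) *Standard case.* The sound self-coupling $G^1_{11}$ is nonzero, $\gamma=2/3$, and $f=f_{\rm KPZ}$. The height of the heat peak and $\Gamma(t)$ are both $O(t^{-3/5})$.

(ii) *Even potential, $P=0$.* Here $\gamma=1/2$ and $f$ is Gaussian. The heat peak and $\Gamma(t)$ decay faster than in (i).

To test (2.8) in its weakest form, we take a real Schwartz function $F$ and define the weight near the sound cone,
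$$
W_F(\ell,t)=\beta\sum_jF\Big(\frac{j-ct}{\ell}\Big)S_{pp}(j,t).\tag{2.9}
$$
According to (2.8), $W_F(t^\gamma,t)$ has a strictly positive limit whenever $F>0$.

## 3 Deep wells, total current correlations

The depth of the remote wells, relative to the barriers in front of them, is measured by
$$
\rho(V)=\liminf_{z\to\infty}\frac{\min_{y\ge z}V(y)}{V(z)} .
$$
An eventually increasing potential has $\rho=1$.

**Theorem 1.** *Let $V$ be admissible with $\rho=\rho(V)<1$, and let $\nu\ge0$, $\beta>0$, $P\in\mathbb R$ be arbitrary. For every $\alpha>2\rho/(1-\rho)$,*
$$
\limsup_{\lambda\to0}\lambda^{1-\alpha}\int_0^\infty e^{-\lambda t}\,\Gamma(t)\,dt=\infty ,
$$
*and the same holds with $S_{00}(0,t)$ in place of $\Gamma(t)$. In particular, if $\rho<3/13$, then neither function is $O(t^{-3/5})$.*

A real analytic example of quadratic growth is
$$
V(y)=y^2\big(1+20\sin^2\log(1+y^2)\big).
$$
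Comparing a maximum of $\sin^2$ with the following zero gives $\rho\le e^{\pi/2}/21<3/13$.

*Proof.* Let $f,Q$ be real, with $Q$ in the domain of $L^*$, and put $u=(\lambda-L)^{-1}f$. Then $\lambda\|u\|^2\le(f,u)$ and $(f,Q)=(u,(\lambda-L^*)Q)$. Therefore
$$
\lambda\int_0^\infty e^{-\lambda t}(f,e^{tL}f)\,dt\ \ge\ \frac{(f,Q)^2}{(\|Q\|+\lambda^{-1}\|L^*Q\|)^2}.\tag{3.1}
$$

Choose $\rho<\rho_1<\rho_2<1$ with $2\rho_2/(1-\rho_2)<\alpha$. Let $z\to\infty$ along a sequence for which $\min_{y\ge z}V(y)\le\rho_1B$, where $B=V(z)$.

By (2.1), $|V'|\le\sqrt{2KV}$. So on a distant unit interval $V$ varies only by a factor $1+o(1)$, and $Py$ is negligible against $V(y)$. In particular the minimum is attained at some $y_*\ge z+1$.

Let $\theta(y)$ be a smooth step of fixed shape, rising from $0$ at $z$ to $1$ at $z+1$. Then
$$
q:=\langle\theta\rangle\ge\mu([y_*,y_*+1])\ge e^{-\beta B(\rho_1+o(1))},\qquad \langle|\theta'|+\theta'^2\rangle\le e^{-\beta B(1-o(1))}.\tag{3.2}
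$$

We apply (3.1) to the two pairs
$$
f=\bar{\mathcal J}_+,\quad Q=\bar\theta,\qquad\text{and}\qquad f=\phi_0(0),\quad Q=\theta(r_0)-q .
$$
In both cases $\|Q\|^2\le q$, $\mathcal SQ=0$, and $\|L^*Q\|^2\le2\beta^{-1}\langle\theta'^2\rangle$. With $\lambda=e^{-\beta B(1-\rho_2)/2}$, (3.2) shows that the denominator in (3.1) is at most $4q$ for large $z$.

The two overlaps $(f,Q)$ are
$$
\sqrt{\beta/2}\,\big(c^2\langle\mathsf b\,\theta\rangle-\beta^{-1}\langle\theta'\rangle\big),\qquad \langle h;h\rangle^{-1/2}\big\langle(V+Pr-\langle V+Pr\rangle)\theta\big\rangle .
$$
On $[z,\infty)$ the functions multiplying $\theta$ have a fixed sign, and their moduli tend to infinity uniformly as $z\to\infty$. Moreover $\langle|\theta'|\rangle=o(q)$. Hence $|(f,Q)|\ge q$ for large $z$, and the right side of (3.1) is at least
$$
q/4\ \ge\ e^{-\beta B\rho_2}=\lambda^{2\rho_2/(1-\rho_2)} .
$$
This proves the first claim. A decay $O(t^{-3/5})$ would make the left side of (3.1) $O(\lambda^{3/5})$, which gives the second. ∎

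## 4 Nested potentials, sound peaks

Theorem 1 concerns slow degrees of freedom of small total weight. It leaves open whether the bulk of the sound peak obeys (2.8). To decide this we use a special family of potentials.

Let $V_0\ge0$ be smooth and equal to $y^2/2$ for $|y|\ge R$, where $R\ge1$. Fix a smooth $\chi:\mathbb R\to[0,1]$ which is $0$ below $1/3$ and $1$ above $2/3$. For $\omega=(\omega_n)_{n\ge1}\in[0,1]^{\mathbb N}$ put
$$
y_n=10^nR,\qquad E_n=y_n^{3/2}+\omega_n,\qquad \chi_n(y)=\chi(|y|/y_n),
$$
and define recursively
$$
V_n(y)=\big(1-\chi_n(y)\big)V_{n-1}(y)+\chi_n(y)\big[V_{n-1}(y-y_n\,{\rm sgn}\,y)+E_n\big].\tag{4.1}
$$
Step $n$ adds two raised copies of the previous potential, centered at $\pm y_n$. Since $V_n=V_{n-1}$ on $[-y_n/3,y_n/3]$, the limit $V=\lim V_n$ exists and is smooth.

For each $\omega$ this is a single potential, shared by all bonds, so the chain has no disorder. "Almost every $\omega$" refers to the product Lebesgue measure.

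**Theorem 2.** *Fix $V_0$, $\nu\ge0$, $\beta>0$, and $P\in\mathbb R$. For almost every $\omega$ the chain with potential $V$ satisfies, for all Schwartz functions $F$ and all $\epsilon>0$,*
$$
\frac1T\int_T^{2T}\sup_{1\le\ell\le T}\frac{W_F(\ell,t)^2}{\ell}\,dt=O(T^{-1+\epsilon}),\qquad T\to\infty .\tag{4.2}
$$
*In particular, for every $0<\gamma<1$,*
$$
\frac1T\int_T^{2T}W_F(t^\gamma,t)^2\,dt=O(T^{\gamma-1+\epsilon}).\tag{4.3}
$$

Thus (2.8) fails for every $\gamma<1$ and every probability density $f$. Ring correlators are continuous in $(\omega,\beta,P)$, so their limits are measurable. By Fubini's theorem, almost every $\omega$ then gives one potential for which (4.2) holds at almost every $(\beta,P)$.

One might hope that the peak is merely displaced. This too is excluded.

**Corollary 3.** *If (4.2) holds, then there is no $\gamma\in(0,1)$ and no real function $m(t)$ such that*
$$
\delta(t):=\sup_{|k|\le t^{-\gamma}}\big|e^{ikm(t)}\hat S_{++}(k,t)-1\big|\longrightarrow0\qquad(t\to\infty).\tag{4.4}
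$$

Convergence to the KPZ function around any center, locally uniformly in Fourier space, would imply (4.4) for all $\gamma>2/3$.

The copies added from step $n$ on are centered at the points of
$$
\Sigma_n=\Big\{s=\sum_{i\ge n}\sigma_iy_i:\ \sigma_i\in\{-1,0,1\},\text{ finitely many nonzero}\Big\}.
$$
They are raised by $E(s)=\sum_i|\sigma_i|E_i$. From here to the end of Sec. 6, constants may depend on $V_0,\chi,\nu,\beta,P$, but not on $\omega,n,N$. The following facts are proved in Appendix B.

**Lemma 4.**

(a) *$V$ and all $V_n$ are admissible with a common $K$, and lie between $\frac12|y|^{3/2}-C$ and $C(1+y^2)$.*

(b) *$V(s+x)=V_{n-1}(x)+E(s)$ for $s\in\Sigma_n$ and $|x|\le y_n/3$.*

(c) *$V_{n-1}(x)\ge y_n^2/128$ if $|x|\ge y_n/4$, and $V(y)\ge y_n^2/128$ if ${\rm dist}(y,\Sigma_n)\ge y_n/4$.*

(d) *$\eta_n=\partial V/\partial\omega_n$ takes values in $[0,1]$. It vanishes for $|y|\le y_n/3$ and equals $1$ for $|y-y_n|\le y_n/3$.*

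By (b) and (c), $\rho(V)=0$, so Theorem 1 applies with every $\alpha>0$. Both cases of Sec. 2 occur in our family.

(i) *Standard case.* Let $U\ge0$ be a quartic FPU potential with $G^1_{11}\ne0$ at some $(\beta,P)$. Take $V_0=U$ on $[-R/2,R/2]$ and $V_0\ge\min(U,y^2/2)$ elsewhere. The lower bound in (a) is then uniform in $R$. Hence all equilibrium moments converge to those of $U$ as $R\to\infty$, uniformly in $\omega$. The couplings are continuous functions of finitely many moments [1, Appendix A], so $G^1_{11}\ne0$ for large $R$. By analyticity it is then nonzero at almost every $(\beta,P)$.

(ii) *Even potential.* If $V_0$ is even, so is $V$, and Theorem 2 may be applied with $P=0$.

## 5 Frozen wells

Let $S^{(n-1)}_{pp}$ be the momentum correlator of the chain with potential $V_{n-1}$, at the same $\nu,\beta,P$. It does not depend on $\omega_n$. Put $T_n=\exp(y_n^{7/4})$.

**Lemma 5.** *For all large $n$, all $\omega$, and $t\le T_n$,*
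$$
\sum_j\big|S_{pp}(j,t)-S_{pp}^{(n-1)}(j,t)\big|\le C/T_n .
$$

*Proof.* Primes refer to the chain with potential $V_{n-1}$. Put $\delta_n=e^{-\beta y_n^2/256}$. We bound one half of the potential in the Gibbs factor by Lemma 4(c) and the other half by Lemma 4(a). This gives
$$
\mu\big({\rm dist}(r,\Sigma_n)\ge y_n/4\big)+\mu'\big(|r'|\ge y_n/4\big)\le C\delta_n .\tag{5.1}
$$

If ${\rm dist}(r,\Sigma_n)<y_n/4$, then $r=s+x$ with a unique $s\in\Sigma_n$ and $|x|<y_n/4$. By Lemma 4(b) the Gibbs weight factorizes in $s$ and $x$. So, conditionally on this event, $x$ has the law of $r'$ conditioned on $|r'|<y_n/4$. Hence $r$ and $r'$ can be coupled such that $r-r'\in\Sigma_n$ and $|r'|<y_n/4$, except with probability $C\delta_n$.

We use this coupling independently at the sites of a ring with $N=\lceil T_n^2\rceil$. Both chains receive the same initial momenta and the same exchange times.

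To reach $|r_j'|=y_n/3$ from $|r_j'|<y_n/4$, a bond must travel at least $y_n/12$ inside the region $|r_j'|\ge y_n/4$. By stationarity, the expected distance traveled there up to time $T_n$ is
$$
T_n\,\langle|p_1'-p_0'|\rangle\,\mu'(|r'|\ge y_n/4)\le CT_n\delta_n .
$$
By Markov's inequality, outside an event of probability $CNT_n\delta_n$ we have, for all $j$ and $t\le T_n$,
$$
s_j:=r_j(0)-r_j'(0)\in\Sigma_n,\qquad |r_j'(t)|\le y_n/3 .
$$

On this good event Lemma 4(b) shows that $(r_j'(t)+s_j,\,p_j'(t))$ solves the equations of motion for $V$. By uniqueness, $p_j(t)=p_j'(t)$.

By Hölder's inequality the two ring correlators differ by at most $C(NT_n\delta_n)^{1/2}$ at each site. The sum over sites is at most $CT_n^{7/2}\delta_n^{1/2}\le C/T_n$. By (A.2), passing to the infinite chains adds an error exponentially small in $T_n^2$. ∎

## 6 Averaging over the well depths

Up to time $T_n$ the correlator hardly depends on $\omega_n$. The sound speed depends on it much more strongly.

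**Lemma 6.** *There are Borel sets $\mathcal G_n\subset[0,1]^{\mathbb N}$, membership in which does not depend on $\omega_n$, with the following properties. Every $\omega$ belongs to all but finitely many $\mathcal G_n$. For large $n$,*
$$
\frac{\partial c}{\partial\omega_n}\ge\exp(-2\beta y_n^{3/2})\qquad\text{on }\mathcal G_n .\tag{6.1}
$$

*Proof.* We differentiate (2.4). The minimizers need not be differentiated, and both the measure and $h$ depend on $\omega_n$. Using Jensen's inequality for the momentum average,
$$
-\frac{\partial\Phi}{\partial\omega_n}=\big\langle\eta_n(\beta b^2+2ab-\beta\Phi)\big\rangle\ \ge\ \big\langle\eta_n(\beta\mathsf b^2+2a\mathsf b-\beta\Phi)\big\rangle .\tag{6.2}
$$
By Lemma 4(a) and $\langle h;h\rangle\ge1/(2\beta^2)$, the numbers $|a|$ and $\Phi$ are uniformly bounded. So there is a constant $C_0$ such that the last bracket is always at least $-C_0$, and is at least $1$ where $|\mathsf b|\ge C_0$.

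Let $\mathcal G_n$ be the set of $\omega$ for which $|\mathsf b(y)|\ge C_0$ on $y_n/3\le|y|\le y_{n+1}$, whatever value in $[0,1]$ is substituted for $\omega_n$. On $\mathcal G_n$, (6.2) and Lemma 4 give
$$
\begin{aligned}
-\frac{\partial\Phi}{\partial\omega_n}&\ge\mu([y_n-1,y_n+1])-C_0\,\mu(|r|>y_{n+1})\\
&\ge C^{-1}e^{-\beta y_n^{3/2}-\beta|P|y_n}-Ce^{-\beta y_{n+1}^{3/2}/4}.
\end{aligned}
$$
Since $y_{n+1}^{3/2}/4>7y_n^{3/2}$, and $c=(\beta\Phi)^{-1/2}$ with $\Phi$ bounded, (6.1) follows.

Now fix $\omega$ and vary $\omega_n$ in $[0,1]$. This changes $V$ by at most $1$. By Lemma 4(d), it changes $a$ and the averages in (2.5) by at most
$$
C\sup_\omega\big\langle(1+r^4)\,1(|r|\ge y_n/3)\big\rangle=O(y_n^{-2}).
$$
For $|y|\le y_{n+1}$ we have $V(y)\le Cy_n^2$, so $\mathsf b(y)$ changes by $O(1)$ there. At the given $\omega$, $|\mathsf b(y)|\to\infty$ as $|y|\to\infty$. Hence $\omega\in\mathcal G_n$ for all large $n$. ∎

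*Proof of Theorem 2.* Let $F_1,F_2,\dots$ be the Hermite functions, so that $\|F_i\|_2=1$ and $\|F_i\|_\infty\le1$. For $T=2^m$ and $S\in\ell^1(\mathbb Z)$ define
$$
Z_S(x)=\sum_{i\ge1}i^{-2}\sum_{l=0}^{m+1}2^{-l}\Big|\beta\sum_jF_i\big(2^{-l}(j-x)\big)S(j)\Big|^2 .
$$

This one quantity controls all test functions and scales. If $2^l\le\ell\le2^{l+1}$, then $F(\cdot/\ell)=\tilde F(2^{-l}\cdot)$ with $\tilde F$ in a bounded subset of Schwartz space. Expanding $\tilde F$ in Hermite functions and using the Cauchy–Schwarz inequality,
$$
\sup_{1\le\ell\le2T}\ell^{-1}W_F(\ell,t)^2\le C_F\,Z_{S_{pp}(\cdot,t)}(ct).\tag{6.3}
$$

Every momentum correlator satisfies $|\beta\hat S|\le1$, because $e^{tL}$ is a contraction. For such $S$, Plancherel's theorem gives
$$
\int_{\mathbb R}Z_S(x)\,dx\le(m+2)\sum_ii^{-2}\le2(m+2).\tag{6.4}
$$

Let $n=n(m)$ be the smallest index with $T_n\ge4T$, and let $t\in[T,4T]$. By Lemma 5,
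$$
Z_{S_{pp}(\cdot,t)}(ct)\le2Z_{S^{(n-1)}_{pp}(\cdot,t)}(ct)+CT^{-2}.
$$
The first term on the right depends on $\omega_n$ only through $c$. We fix all other coordinates of $\omega$, substitute $x=ct$ for $\omega_n$, and use (6.1) and (6.4). The result is
$$
\int_{\mathcal G_n}d\omega\,Z_{S_{pp}(\cdot,t)}(ct)\le\frac{4(m+2)}{T}\exp(2\beta y_n^{3/2})+CT^{-2}.\tag{6.5}
$$

Since $T_{n-1}<4T$, we have $y_n^{3/2}\le32(\log4T)^{6/7}$. So the right side of (6.5) is $O(T^{-1+\epsilon/2})$ for each $\epsilon>0$. Therefore, summing over large $m$,
$$
\sum_m2^{m(1-\epsilon)}\,1_{\mathcal G_{n(m)}}(\omega)\;2^{-m}\int_{2^m}^{2^{m+2}}Z_{S_{pp}(\cdot,t)}(ct)\,dt
$$
has a finite $\omega$-integral. It is thus finite for almost every $\omega$ and all rational $\epsilon>0$. By Lemma 6 the indicator equals $1$ for large $m$. Every interval $[T',2T']$ with $2^m\le T'\le2^{m+1}$ lies in $[2^m,2^{m+2}]$, so (6.3) yields (4.2). ∎

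*Proof of Corollary 3.* Assume (4.4). We first show that the center must be $ct$.

Since $e^{tL}$ is a contraction and $\|X_+\|=1$, in the limit $N\to\infty$
$$
\big\|e^{ikm(t)}e^{tL}X_+-X_+\big\|^2\le2\delta(t),\qquad|k|\le t^{-\gamma}.\tag{6.6}
$$
Applying this twice gives $|e^{2ikm(t)}\hat S_{++}(k,2t)-1|\le2\sqrt{2\delta(t)}$. We compare with (4.4) at time $2t$. Then $e^{ik(m(2t)-2m(t))}\to1$ uniformly for $|k|\le(2t)^{-\gamma}$, that is,
$$
m(2t)-2m(t)=o(t^\gamma).\tag{6.7}
$$

Next put $k=\xi/t$ with $|\xi|\le\xi_0\le1$. By (2.7) and (4.4),
$$
\big|e^{i\xi(m(t)/t-c)}-1\big|\le C\xi_0^2+\delta(t).
$$
For small $\xi_0$ this implies $\limsup_t|m(t)/t-c|\le2C\xi_0$. Hence $m(t)/t\to c$. Telescoping, and using (6.7) with $\gamma<1$,
$$
m(t)-ct=\sum_{i\ge0}2^{-i-1}\big(2m(2^it)-m(2^{i+1}t)\big)=o(t^\gamma).
$$

So (4.4) and (6.6) hold with $m(t)=ct$ and a new $\delta(t)\to0$. Reversal of the momenta interchanges $L$ with $L^*$ and $\phi_+$ with $\phi_-$. Hence $\hat S_{--}$ is the complex conjugate of $\hat S_{++}$, and (6.6) holds for $X_-$ with center $-ct$.

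Now $X_+\perp X_-$ and $p=(\phi_+-\phi_-)/\sqrt{2\beta}$. It follows that
$$
\beta\hat S_{pp}(k,t)=\cos(ckt)+o(1)\qquad\text{uniformly for }|k|\le t^{-\gamma}.
$$
Choose $F$ with $F(0)=1$ and Fourier transform supported in $[-1,1]$. Then $W_F(t^\gamma,t)\to1/2$, which contradicts (4.3). ∎

## 7 Conservation laws

For $\nu=0$ we do not know whether our chains have hidden conservation laws. For $\nu>0$ they have none. Call a local function *regular* if it is $C^1$ with polynomially bounded gradient, and put $\langle\!\langle f,g\rangle\!\rangle=\sum_j\langle f_j;g_0\rangle$.

**Proposition 7.** *Let $V$ be admissible and $\nu>0$. For regular $f,g$,*
$$
\lim_{\lambda\to0}\lambda\int_0^\infty e^{-\lambda t}\sum_j\langle f_j(t);g_0\rangle\,dt=\sum_{\alpha=0,\pm}\langle\!\langle f,\phi_\alpha\rangle\!\rangle\langle\!\langle\phi_\alpha,g\rangle\!\rangle .\tag{7.1}
$$
*Moreover, for every $\xi\in\mathbb R$,*
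$$
\lim_{t\to\infty}\hat S_{\alpha\alpha'}(\xi/t,t)=\delta_{\alpha\alpha'}e^{-ic_\alpha\xi}.\tag{7.2}
$$

The proof is in Appendix C. For the noisy chains of Theorem 2 the picture is now sharp. Seen on the scale $t$, the sound peak sits at $ct$ with its full weight. Seen on any scale $t^\gamma$ with $\gamma<1$, its weight there vanishes in time average. The linearized Euler equations thus describe wavelength $\ell$ for times of order $\ell$, but not for times of order $\ell^{1+\epsilon}$, however small $\epsilon$ is.

## 8 Earlier work with comments

**8.1 Predictions and simulations**

The theory of [1, 2] has been extended to a whole family of dynamical exponents, selected by the pattern of nonzero couplings [3, 4]. In all of these classes the peaks travel with the thermodynamic velocities and have width $t^\gamma$ with $\gamma<1$. Theorem 2 is therefore incompatible with each of them.

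Molecular dynamics supports the predictions for asymmetric FPU and hard-point chains [5, 6]. Deviations have been reported for strongly asymmetric quartic potentials [7] and for the FPU-$\beta$ chain, see the recent review [8]. These finite-time observations concern polynomial potentials, to which our theorems do not apply.

**8.2 Rigorous results**

*Chains with noise.* A fractional heat equation has been derived for the harmonic chain with conservative noise [9]. Stochastic Burgers equations for the sound modes have been derived for vanishing anharmonicity [10].

At fixed anharmonicity, Olla and Xu [11] prove linearized Euler equations for uniformly convex $V$, with a noise which also acts on the elongations. For nearly constant $V''$ they extend this to times $\ell^{\kappa}$ with $\kappa<6/5$. For exchange noise, Theorem 2 shows that no such extension holds for general admissible potentials.

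Proposition 7 is a linear counterpart of the ergodic theorem of Fritz, Funaki, and Lebowitz [12]. The Euler limit for noise acting only on momenta was listed as open in [11]. We include a proof because our argument needs it, and claim no priority for it.

*Hamiltonian chains.* Under clustering assumptions, Doyon [13] obtains the predicted spreading exponents as lower bounds. Our peaks are broader, so there is no conflict. Rather, such bounds cannot be complemented by upper bounds in the full class of [1].

**8.3 Origin of the methods**

The difference between a frozen and an equilibrium sound speed is classical, and goes back to Mandelstam and Leontovich [14]. Power laws produced by a distribution of barriers are the basis of trap models [15]. Rare regions have been used to control transport in disordered Hamiltonian chains [16].

Inequality (3.1) is a Mazur bound [17] for an almost conserved quantity, in the spirit of [18, 19]. The average over $\omega_n$ is modeled on Wegner's estimate [20]. Appendix A is the usual finite propagation argument [21], and the telescoping after (6.7) is Hyers' argument for almost additive functions.

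The new element is the nesting (4.1), which moves the thermodynamic sound speed while leaving the trajectories of the momenta unchanged.

## A Appendix: Infinite volume limit

Take independent equilibrium data $x_j=(r_j,p_j)$ and independent Poisson exchange clocks, for $j\in\mathbb Z$. Let $x^N(t)$ be the ring evolution built from the data and clocks with $|j|\le N$. For $N'>N$ put $u_j(t)=\langle|x_j^N(t)-x_j^{N'}(t)|^2\rangle$.

At sites $|j|<N$ the two evolutions obey the same equations with the same clocks. Since $V'$ is Lipschitz,
$$
\dot u_j\le K_1(u_{j-1}+u_j+u_{j+1}),\qquad u_j(0)=0,
$$
where $K_1$ depends only on $K$ and $\nu$. By stationarity $u_{\pm N}\le C$. Comparison with $Ce^{vt}(e^{j-N}+e^{-j-N})$, where $v=5K_1$, gives
$$
u_j(t)\le2Ce^{vt+|j|-N}.\tag{A.1}
$$
So $x_j^N(t)$ converges as $N\to\infty$, and the limit defines the infinite chain.

Let $f,g$ be regular. All moments are bounded by stationarity, so interpolation between $L^2$ and $L^8$ yields
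$$
\|f(x^N(t))-f(x^{N'}(t))\|_2\le Ce^{(vt-N)/6}.
$$
For large $|j|$, the evolution on the ring of radius $\lfloor|j|/2\rfloor$ is independent of $g_{-j}$. By translation invariance we obtain
$$
|\langle f_j(t);g_0\rangle|\le Ce^{(2vt-|j|)/12},
$$
both on rings and on $\mathbb Z$. Combining the last two estimates,
$$
\sum_j\big|\langle f_j(t);g_0\rangle_N-\langle f_j(t);g_0\rangle\big|\le Ce^{(2vt-N)/12},\tag{A.2}
$$
where the ring correlation is set to zero for $|j|>N$.

For $f=g=p_0$ the constants depend on $V$ only through $K$ and $\langle r^2\rangle$. They are therefore uniform over the potentials of Sec. 4. By (A.2), spatial sums and Fourier transforms converge. These are bounded in $t$ by contractivity, so their Laplace transforms converge as well.

## B Appendix: Properties of the nested potentials

We prove Lemma 4. Put $d_n=y_1+\dots+y_n$ and $d_0=0$, so that $d_{n-1}+R\le y_n/9$. Induction on (4.1) gives
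$$
V_n(y)=\tfrac12(|y|-d_n)^2+E_1+\dots+E_n\qquad\text{for }|y|\ge d_n+R.\tag{B.1}
$$
Since (4.1) is a convex combination, induction also gives
$$
V(y)\ge\inf_{s\in\Sigma_n}\big[V_{n-1}(y-s)+E(s)\big],\tag{B.2}
$$
and the same bound for each $V_m$ with $m\ge n-1$.

(a) Consider the zone $y_n/3\le|y|\le2y_n/3$. There both arguments of $V_{n-1}$ in (4.1) have modulus at least $y_n/3$. By (B.1) the two branches are parabolas of unit curvature. Their difference is $O(y_n^2)$ and has slope $O(y_n)$. Since $\chi_n'=O(y_n^{-1})$ and $\chi_n''=O(y_n^{-2})$, $V_n''$ is bounded in the zone, uniformly in $n$ and $\omega$.

Outside the zone $V_n''$ only takes values of $V_{n-1}''$. This gives the common $K$, and with it the quadratic upper bound.

For the lower bound use (B.2) with $n=1$. We have $V_0(x)\ge|x|^{3/2}-C$ and $E(s)\ge(9|s|/10)^{3/2}$. Also $|x|^{3/2}+|s|^{3/2}\ge2^{-1/2}|x+s|^{3/2}$. The bound follows, with a constant depending only on $\sup_x(|x|^{3/2}-V_0(x))$.

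(b) The claim is clear for $s=0$. Otherwise let $\sigma_m$ be the highest nonzero digit of $s$, and put $y=s+x$. Then $|y-\sigma_my_m|\le y_m/3$. Hence $\chi_m(y)=1$ and $|y|\le y_{m+1}/3$, so that
$$
V(y)=V_m(y)=V_{m-1}(y-\sigma_my_m)+E_m=V(y-\sigma_my_m)+E_m .
$$
Now remove the remaining digits one at a time.

(c) For $|x|\ge y_n/4$, (B.1) gives $V_{n-1}(x)\ge\frac12(y_n/4-y_n/9)^2\ge y_n^2/128$. The second claim then follows from (B.2).

(d) We have $\partial V_n/\partial\omega_n=\chi_n$. Later steps form convex combinations of translates of this function, and they leave the region $|y|\le y_{n+1}/3$ unchanged. ∎

## C Appendix: Conserved quantities under exchange noise

We prove Proposition 7.

**C.1 The limit functional**

On the ring let $u=\lambda(\lambda-L)^{-1}\bar f$. Then $\|u\|\le\|\bar f\|$, and
$$
\lambda\|u\|^2+\tfrac\nu2\sum_j\|u\circ\pi_j-u\|^2=\lambda(u,\bar f).
$$
Since $u$ is translation invariant, $\|u\circ\pi_j-u\|^2\le C\lambda/M$. For local $g\in L^2$ this implies
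$$
\big|(u,\overline{g\circ\pi_j-g})\big|=M^{1/2}\big|(u\circ\pi_j-u,g)\big|\le C\sqrt\lambda\,\|g\|.
$$
For regular $g$ we also have $(u,L^*\bar g)=\lambda(u-\bar f,\bar g)=O(\lambda)$.

Let $\Lambda(g)$ be a limit point of $(u,\bar g)$ as $N\to\infty$ and then $\lambda\to0$. By a diagonal argument it is defined for all local $g\in L^2$. It is translation invariant, vanishes on constants, and obeys $|\Lambda(g)|\le C\langle\!\langle g,g\rangle\!\rangle^{1/2}$. By the estimates above,
$$
\Lambda(g\circ\pi_j)=\Lambda(g),\qquad \Lambda(\mathcal Ag)=0\quad(g\text{ regular}).\tag{C.1}
$$
Conservation gives $\Lambda(\phi_\alpha)=\langle\!\langle f,\phi_\alpha\rangle\!\rangle$. So (7.1) follows once we show that $\Lambda$ is a linear combination of $\langle\!\langle p,\cdot\rangle\!\rangle$, $\langle\!\langle h,\cdot\rangle\!\rangle$, and $\langle\!\langle r,\cdot\rangle\!\rangle$.

These three functionals satisfy (C.1). By (2.3), their values on $p_0$, $p_0^2$, $V'(r_0)$ form an invertible diagonal matrix. After subtracting a combination we may therefore assume
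$$
\Lambda(p_0)=\Lambda(p_0^2)=\Lambda(V'(r_0))=0,\tag{C.2}
$$
and it remains to show that $\Lambda=0$.

**C.2 Identification of the limit**

Let $v,w$ be local with mean zero. As $x\to\infty$, the products $wv_x$ stay bounded in the norm of $\langle\!\langle\cdot,\cdot\rangle\!\rangle$. They are also eventually orthogonal to any given local function. Thus they converge weakly to zero, and
$$
\Lambda(wv_x)\to0 .\tag{C.3}
$$
By (C.1), a momentum variable can be moved arbitrarily far away without changing $\Lambda$. Hence, for local $w$ not depending on $p_i$ and with no condition on the means,
$$
\Lambda\big(w\,v(p_i)\big)=\langle v\rangle\Lambda(w)+\langle w\rangle\Lambda(v(p_0)).\tag{C.4}
$$
It therefore suffices to treat functions of the elongations alone and functions of a single momentum.

*Functions of the elongations.* Take $g=p_0w$, where $w$ is a $C^1$ function of compact support in finitely many $r_j$. Then
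$$
\mathcal Ag=\big(V'(r_0)-V'(r_{-1})\big)w+p_0\sum_j(p_{j+1}-p_j)\partial_{r_j}w .
$$
Put $D_j=V'(r_j)+P-\beta^{-1}\partial_{r_j}$. By (C.1), (C.2), and (C.4), $\Lambda(D_0w)=\Lambda(D_{-1}w)$. By translation invariance, $\Lambda(D_0w)=\Lambda(D_xw)$ for all $x$.

For large $x$, $D_xw=(V'(r_x)+P)w$. So (C.2) and (C.3) give $\Lambda(D_0w)=0$.

Every compactly supported $C^1$ function $w_1$ with zero $\mu$-average over $r_0$ has the form $D_0w$. Indeed, with $U(y)=V(y)+Py$, take
$$
w=-\beta e^{\beta U(r_0)}\int_{-\infty}^{r_0}w_1e^{-\beta U}\,dy .
$$
By density and translation invariance, $\Lambda$ vanishes on all local $L^2$ functions of the elongations which have zero average over one variable. Every centered local function of the elongations is a finite sum of such functions. So $\Lambda$ vanishes on all of them.

*Functions of one momentum.* Take $g=w(r_0)v(p_0)$ with $w,v\in C_c^\infty$ and $\langle w'\rangle=1$. Then
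$$
\mathcal Ag=w\,v'(p_0)\big(V'(r_0)-V'(r_{-1})\big)+w'(r_0)(p_1-p_0)v(p_0).
$$
By (2.3), (C.2), (C.4), and the previous step, $\Lambda(\beta^{-1}v'(p_0)-p_0v(p_0))=0$. As above, these functions are dense among the centered functions of $p_0$. Hence $\Lambda=0$, and (7.1) is proved.

**C.3 The Euler limit**

Let $L_\alpha=L+ic_\alpha k$ and $u=(\lambda-L)^{-1}Y_\alpha$. Then $Y_\alpha=(\lambda+ic_\alpha k)u-L_\alpha u$. Integrating (2.6) in time,
$$
\|e^{tL_\alpha}X_\alpha-X_\alpha\|\le|k|\big((\lambda+c|k|)t+2\big)\|u\|+Ck^2t .
$$
Furthermore $\lambda\|u\|^2\le{\rm Re}\,(u,Y_\alpha)$.

Let $N\to\infty$, put $k=\xi/t$, and let $t\to\infty$ at fixed $\lambda$. By Appendix A, the upper limit of the left side is at most
$$
|\xi|\Big(\lambda\int_0^\infty e^{-\lambda s}\sum_j\langle\mathcal J_\alpha(j,s)\mathcal J_\alpha(0,0)\rangle\,ds\Big)^{1/2}.
$$
Since $\mathcal J_\alpha$ is orthogonal to the conserved fields, this tends to zero as $\lambda\to0$ by (7.1). Taking the scalar product with $X_{\alpha'}$ gives (7.2). ∎
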